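# Exponential Bounds on the Resistance of Two-Dimensional Vortex Glass Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the resistance of two-dimensional vortex glass models vanishes exponentially as $T\to0$. We prove bounds of this kind which are uniform in the system size, for unscreened interactions and without any scaling hypothesis. For the gauge glass with resistively shunted junction dynamics we obtain the Arrhenius bound $E/J\le Ce^{-\Delta/T}$. It holds in the driven steady state for all currents up to order $\sqrt T$, and it also holds for a square array in any uniform field. For the vortex form of the gauge glass and for the random pinning potential model, both with Monte Carlo dynamics, we show that the average linear resistance is at most $C\exp(-c/\sqrt T)$.

## I. Introduction

A superconducting film in a magnetic field dissipates because its vortices move. Disorder impedes this motion, and the theory of the vortex glass [1,2] asks how much resistance survives at low temperature. Hyman, Wallin, Fisher, Girvin and Young [3] addressed this question by simulating the gauge glass, in its phase and vortex forms, and a model with a uniform field and random pinning. Their data supported a transition at $T=0$, an Arrhenius law for the linear resistance $R_{\rm lin}$, and a non-linear current scale $J_{nl}\sim T^3$. Very thin YBCO films [4] show the same current scale, but a slower decrease, $R_{\rm lin}\sim\exp(-C/T^p)$ with $p\simeq0.6$.

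Later work has refined the static exponents [5–7]. Activated resistance has also been seen in simulations of arrays at irrational frustration [8]. The dynamics of the gauge glass remains disputed, however. Some simulations find a transition near $T=0.2$ [9,10], while Nikolaou and Wallin [6] found that power-law, logarithmic-barrier and growing-barrier forms all fit their relaxation times approximately. Nishimori's theorem [11] excludes glass order at $T>0$ but says nothing about transport. We know of no previous proof that the resistance of a macroscopic sample of these models is exponentially small.

Such a bound is not automatic. There are excitations of arbitrarily low energy on all length scales [7], so no gap is available. Moreover, the cost of moving one vortex depends on the positions of all the others, so there is no fixed landscape to which percolation theory can be applied.

Here we prove upper bounds for all three models of Ref. [3]. In the vortex models we show that a long chain of easy hops is improbable, whatever rearrangements make the individual hops easy. This gives a stretched exponential (Theorem 1). In the phase model we show that a junction in the middle of a phase slip is mechanically unstable. This gives the Arrhenius form, also far from equilibrium (Theorem 2). We prove no lower bound, so we do not settle whether $T_c=0$, and we do not derive the $T^3$ law.

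Several ingredients have a history. Bounding hopping conduction by percolation goes back to Ref. [12], and was made rigorous for independent particles in Ref. [13]. Our lemma on convex functions is a many-variable relative of the isolation lemma [14], and uses an estimate of Brøndsted and Rockafellar [15]. The instability argument builds on the observation [16] that one reversed bond in a square XY ferromagnet is exactly marginal. Controlling local statistics by entropy production is familiar from Ref. [17].

## II. The Models

We use a periodic square lattice with $N=L^2$ plaquettes $p$ and $2N$ edges $e$, each oriented along $+x$ or $+y$. Let $e^+$ and $e^-$ be the plaquettes to the left and right of $e$. For a function $h$ on plaquettes, put
$$(\partial h)_e=h(e^+)-h(e^-).$$
The transpose $\partial^{\mathsf T}$ is the lattice curl, and $-\partial^{\mathsf T}\partial$ is the lattice Laplacian.

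Let $Q$ be the orthogonal projection onto the range of $\partial$. Then $P=1-Q$ projects onto the space $V$ of curl-free fields, which are gradients plus uniform fields. Let $u\in V$ equal 1 on $x$-edges and 0 on $y$-edges. A vortex hopping from $e^-$ to $e^+$ advances by $u_e$ in the $y$ direction.

In the gauge glass the vector potentials $A_e$ are independent and uniform on $[0,2\pi]$. Its vortex form has integer charges $n_p$, with $\sum_pn_p=0$, and energy
$$\mathcal H_{\rm gg}=2\pi^2(n-b)\cdot(\partial^{\mathsf T}\partial)^{-1}(n-b),\qquad b=\partial^{\mathsf T}A/2\pi. \tag{1}$$
The random pinning potential model has $n_p\in\{0,\pm1\}$, fixed filling $f=N^{-1}\sum_p n_p$, and
$$\mathcal H_{\rm rp}=2\pi^2(n-f)\cdot(\partial^{\mathsf T}\partial)^{-1}(n-f)-\sum_pU_pn_p^2, \tag{2}$$
where the $U_p$ are independent and uniform on $[-\pi,\pi]$. Reference [3] takes $f=1/4$.

Both models evolve by the dynamics of Ref. [3]. In each time step $\delta t=1/4N$, an ordered pair of neighboring plaquettes is chosen at random. The transfer of a unit charge between them, if allowed, is accepted with probability $1/(1+e^{\delta\mathcal H/T})$. If $S_M$ is the net $y$ displacement of charge after $M$ steps in equilibrium, the Kubo formula reads
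$$R_{\rm lin}=\frac1{2TN\delta t}\lim_{M\to\infty}\frac{\langle S_M^2\rangle}{M}. \tag{3}$$

The phase model has energy
$$\mathcal H=-\sum_eK_e\cos\theta_e,\qquad \theta\in-A+V, \tag{4}$$
where $\theta_e$ is the gauge-invariant phase difference. The usual model has $K_e=1$. We allow weak pinning, with arbitrary couplings $1-\frac1{4000}\le K_e\le1$. Including the uniform fields in $V$ amounts to fluctuating twist boundary conditions [18], which we use in place of the open boundaries of Ref. [3].

The current in a shunted junction is $\dot\theta_e+K_e\sin\theta_e+\eta_e$, where $\eta_e$ is white noise of variance $2T$. Kirchhoff's law, with mean current density $J$ along $x$, says that this field differs from $Ju$ by a field orthogonal to $V$. Hence
$$\dot\theta=-\nabla\mathcal H_J-P\eta,\qquad \mathcal H_J=\mathcal H-J\,u\cdot\theta, \tag{5}$$
where $\nabla$ is the gradient within $V$. The electric field is $E=\lim_{t\to\infty}u\cdot\theta(t)/Nt$, and $R_{\rm lin}=\lim_{J\to0}E/J$.

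## III. Transport Theory

### A. Vortex dynamics

Let $\mu$ be the Gibbs distribution, set to zero on forbidden configurations. Let $n^e$ be the result of a hop from $e^-$ to $e^+$. The equilibrium traffic across $e$, which is the same in both directions, is
$$g_e=\sum_n\frac{\mu(n)\mu(n^e)}{\mu(n)+\mu(n^e)}\le\sum_n\min\{\mu(n),\mu(n^e)\}\le 1. \tag{6}$$
For every function $h$ on plaquettes,
$$TR_{\rm lin}\le\frac1N\sum_eg_e\,(u+\partial h)_e^2. \tag{7}$$

This is a case of the standard variational bound [19], and can be seen as follows. Adding the change of $h\cdot n$ to $S_M$ does not alter the limit in Eq. (3). The modified increments $Y_t$ are odd under time reversal, and
$$\langle Y^2\rangle=2\delta t\sum_eg_e(u+\partial h)_e^2.$$
Let $D(n)$ be the mean increment starting from $n$. By reversibility, the sums $\sum_t[Y_t-D(n_{t-1})]$ and $\sum_t[-Y_t-D(n_t)]$ are martingales, forward and backward in time respectively. Each has second moment at most $M\langle Y^2\rangle$. Their difference is $2\sum_tY_t+D(n_M)-D(n_0)$. The limit in Eq. (3) is therefore at most $\langle Y^2\rangle$, which gives Eq. (7).

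Each $g_e$ depends on the disorder in the whole sample. The following lemma will substitute for independence. Call $q$ an *$\epsilon$-subgradient* of a convex function $\Gamma$ at $a$ if
$$\Gamma(a+z)\ge\Gamma(a)+q\cdot z-\epsilon\quad\text{for all }z.$$
These vectors form a convex set $C_a$.

**Lemma 1.** *Let $\Gamma$ be a differentiable convex function on $\mathbb R^k$, let $\mathcal D$ be a cube of side $2\pi$, and let $0<\epsilon\le1$. Suppose that $a+\nabla\Gamma(a)$ stays in a fixed ball of radius $12\sqrt k$ when $a$ is within distance 1 of $\mathcal D$. Let $\mathcal S\subset\mathcal D$ be measurable. Suppose that, for each $a\in\mathcal S$, the set $C_a$ contains segments $[q_j,q_j+z_j]$, $j=1,\dots,k$, with $|\det(z_1,\dots,z_k)|\ge1$. Then*
$$|\mathcal S|/|\mathcal D|\le\big(33\sqrt{k\epsilon}\,\big)^k. \tag{8}$$

*Proof.* We estimate the volume of $\Omega=\{(a,X):a\in\mathcal S,\ X-a\in C_a\}$ in two ways.

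By convexity, $C_a$ contains the parallelepiped of points $k^{-1}\sum_j(q_j+t_jz_j)$ with $0\le t_j\le1$. Thus $|\Omega|\ge k^{-k}|\mathcal S|$.

Now fix $X$, and let $a_*$ minimize $\Gamma(a)+|a-X|^2/2$. Then $X=a_*+q_*$, with $q_*=\nabla\Gamma(a_*)$. If $(a,X)\in\Omega$ and $q=X-a$, we have
$$\Gamma(a_*)\ge\Gamma(a)+q\cdot(a_*-a)-\epsilon,\qquad \Gamma(a)\ge\Gamma(a_*)+q_*\cdot(a-a_*).$$
Adding these and using $q-q_*=a_*-a$ gives $|a-a_*|^2\le\epsilon$. In particular $a_*$ is within distance 1 of $\mathcal D$.

So $X$ lies in a ball of radius $12\sqrt k$, and for each $X$ the point $a$ lies in a ball of radius $\sqrt\epsilon$. The unit ball has volume at most $(2\pi e/k)^{k/2}$. Hence
$$k^{-k}|\mathcal S|\le(2\pi e/k)^k\big(12\sqrt{k\epsilon}\,\big)^k.$$
Since $12e<33$, Eq. (8) follows. ∎

### B. Phase dynamics

With the angles taken modulo $2\pi$, Eq. (5) is a nondegenerate diffusion on a compact flat torus. It has a unique stationary density $\rho$, which is smooth and positive. In this subsection and in Sec. IV B, angular brackets denote averages in $\rho$.

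The stationary probability current is $\rho v$, where
$$v=-\nabla\mathcal H_J-T\nabla\ln\rho\in V. \tag{9}$$
It has zero divergence, so $\langle v\cdot\nabla F\rangle=0$ for every smooth periodic function $F$. The ergodic theorem and $\langle\nabla\ln\rho\rangle=0$ give $NE=\langle u\cdot v\rangle$. Taking $F=\mathcal H+T\ln\rho$, for which $v=Ju-\nabla F$, we obtain the power balance
$$\sum_e\sigma_e^2=NJE,\qquad \sigma_e^2\equiv\langle v_e^2\rangle. \tag{10}$$

We next express the voltage through phase slips. Fix $\delta=1/80$, and let $Z_e$ be the event that $\theta_e$ is within $\delta$ of $\pi$ modulo $2\pi$. Choose a smooth periodic function $\chi$ of mean 1, supported in this window, with $0\le\chi\le2\pi/\delta$. Because $\chi-1$ is the derivative of a periodic function, $\langle v_e\rangle=\langle\chi(\theta_e)v_e\rangle$.

For any test current $I=u+\partial h$ we have $I\cdot v=u\cdot v$. The Cauchy–Schwarz inequality then gives
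$$NE\le\frac{2\pi}{\delta}\sum_e|I_e|\,\sigma_e\,\rho(Z_e)^{1/2}. \tag{11}$$

## IV. Results

### A. The vortex models

We write $[\,\cdot\,]_{\rm av}$ for the disorder average.

**Theorem 1.** *Let $T_0=10^{-5}$. For both models (1) and (2), if $T\le T_0$ and $L\ge T^{-1/2}$, then*
$$[R_{\rm lin}]_{\rm av}\le\frac{38\,T_0}{T^2}\exp\!\big(-\sqrt{T_0/T}\,\big). \tag{12}$$

*Proof.* Call an edge *soft* if $g_e\ge4e^{-\epsilon/T}$, where $0<\epsilon\le1$. Consider a self-avoiding path of plaquettes $p_0,\dots,p_k$, crossing the edges $e_1,\dots,e_k$. We first show that
$$\Pr(e_1,\dots,e_k\text{ are all soft})\le\big(33\sqrt{k\epsilon}\,\big)^k. \tag{13}$$

In each model we select $k$ disorder variables $a\in\mathcal D$ and hold the rest fixed. Up to a term independent of $n$, the energy will be $\mathcal H_0(n)-a\cdot y(n)$. We apply Lemma 1 to the convex function
$$\Gamma(a)=T\ln\sum_n e^{[a\cdot y(n)-\mathcal H_0(n)]/T}.$$

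*Gauge glass.* Take $a_j=A_{e_j}$, and put $\tilde y(n)=2\pi\partial(\partial^{\mathsf T}\partial)^{-1}n$. Then
$$\mathcal H_{\rm gg}=\tfrac12|\tilde y|^2-A\cdot\tilde y+\tfrac12A\cdot QA.$$
Thus $y$ is the restriction of $\tilde y$ to $e_1,\dots,e_k$, and $\Gamma=\frac12A\cdot QA-\mathcal F$, where $\mathcal F$ is the free energy.

The function $\mathcal F$ has period $2\pi$ in each $A_e$, since such a shift relabels the charges. By convexity of $\Gamma$, its second derivative in $a_j$ is at most 1. Taylor's inequality over one period, in either direction, then bounds its first derivative by $\pi$ in absolute value.

Let $a_0$ be the center of $\mathcal D$. As $\|Q\|=1$, the vector $a+\nabla\Gamma(a)$ is within $2|a-a_0|+\pi\sqrt k$ of a fixed point. Within distance 1 of $\mathcal D$ this is at most $(3\pi+2)\sqrt k<12\sqrt k$, as the lemma requires.

A hop across $e_j$ changes $\tilde y$ by $2\pi Q\delta_{e_j}$, where $\delta_e$ is the unit vector at $e$. Call the resulting change in $y$ $z_j$. Then $\det(z_1,\dots,z_k)$ is $(2\pi)^k$ times the Gram determinant of the vectors $Q\delta_{e_j}$.

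The vector $\partial\delta_{p_j}$ has norm 2. It is orthogonal to $Q\delta_{e_i}$ for $i<j$, and has product $\pm1$ with $Q\delta_{e_j}$. Each $Q\delta_{e_j}$ is therefore at distance at least $1/2$ from the span of its predecessors, and
$$|\det(z_1,\dots,z_k)|\ge(2\pi/4)^k\ge1.$$

*Random pinning.* Take $a_j=U_{p_j}$ and $y_j=n_{p_j}^2$, for $1\le j\le k$. Here $\nabla\Gamma\in[0,1]^k$, so the ball condition holds.

The allowed hops $n\to n^{e_j}$ fall into four classes, according to the initial charges on the two plaquettes. Within a class the change $z_j$ in $y$ is fixed. It equals $\pm1$ in coordinate $j$ and vanishes in all later coordinates. For any choice of classes the matrix $(z_1,\dots,z_k)$ is triangular, with determinant $\pm1$.

*Soft edges give segments.* Suppose that $e_j$ is soft at $a$. Put $m(n)=\min\{\mu(n),\mu(n^{e_j})\}$, restricted in the pinning model to the class of largest weight. By Eq. (6), $\sum_nm(n)\ge e^{-\epsilon/T}$. Let $q_j$ be the mean of $y$ with weights $m$. Jensen's inequality gives, for all $z$,
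$$\Gamma(a+z)-\Gamma(a)=T\ln\sum_n\mu(n)e^{z\cdot y(n)/T}\ge T\ln\sum_nm(n)e^{z\cdot y(n)/T}\ge q_j\cdot z-\epsilon.$$
Using the configurations $n^{e_j}$ in place of $n$ gives the same inequality with $q_j+z_j$. So $C_a$ contains $[q_j,q_j+z_j]$, and Lemma 1 proves Eq. (13). Note that different edges may owe their softness to entirely different vortex configurations.

*The trial function.* Let $L\ge2k$. Call a plaquette *exposed* if a self-avoiding path crossing $k$ edges, all soft, starts from it. By Eq. (13), the probability of this is at most
$$4\cdot3^{k-1}\big(33\sqrt{k\epsilon}\,\big)^k\le2\big(99\sqrt{k\epsilon}\,\big)^k.$$

Group the plaquettes into clusters connected through soft edges. If all plaquettes of a cluster are exposed, set $h=0$ on it. Otherwise choose an unexposed root. Every plaquette in the cluster can then be reached from the root through fewer than $k$ soft edges. Let $h$ be minus the $y$ displacement along such a path.

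Two of these paths and one further soft edge form a loop shorter than $L$, which cannot wind around the torus. Hence $u+\partial h$ vanishes on the soft edges of a rooted cluster. On the other soft edges it equals $u$, and everywhere $|u+\partial h|\le2k$. Equation (7) now yields
$$T[R_{\rm lin}]_{\rm av}\le32k^2e^{-\epsilon/T}+2\big(99\sqrt{k\epsilon}\,\big)^k. \tag{14}$$

Finally, put $s=\sqrt{T_0/T}\ge1$, $k=\lfloor s\rfloor$ and $\epsilon=T_0/k$. Then $L\ge2k$, $\epsilon/T\ge s$ and $99\sqrt{k\epsilon}<1/e$. The right side of Eq. (14) is at most $(32s^2+6)e^{-s}\le38s^2e^{-s}$. ∎

For the pinning model the proof uses neither the form of the interaction nor the filling.

### B. The phase model

Let $\Phi=\partial^{\mathsf T}A$ be the plaquette fluxes.

**Theorem 2.** *There are absolute constants $L_0,c,C,\Delta>0$ such that, for $L\ge L_0$, $T>0$ and $0<J\le c\sqrt T$,*
$$E\le C\,J\,e^{-\Delta/T},\qquad\text{and hence}\qquad R_{\rm lin}\le Ce^{-\Delta/T}, \tag{15}$$
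*in each of the following cases:*

*(a) the gauge glass, outside a set of vector potentials of probability at most $L^2(0.91)^L$, which does not depend on $T$ or $J$;*

*(b) a uniform field, $\Phi_p=2\pi f$ modulo $2\pi$, for any $f$ allowed on the torus.*

Since the constants do not depend on $f$, case (b) includes sequences of lattices approaching any irrational frustration.

We first find an unstable direction at a phase slip. For an edge $e$, let
$$w=P\delta_e/P_{ee}.$$
Since $\dim V=N+1$, symmetry gives $P_{ee}=(N+1)/2N$. Thus
$$w_e=1,\qquad \sum_{e'\ne e}w_{e'}^2=\frac{N-1}{N+1}<1,\qquad |w\cdot v|\le2|v_e|\quad(v\in V). \tag{16}$$

Call a plaquette *half-filled* if its flux is within $\pi/4$ of $\pi$ modulo $2\pi$. Consider the two plaquettes adjacent to $e$, and the two next beyond them on the line perpendicular to $e$. Call $e$ *hard* if one of the adjacent plaquettes is not half-filled, or one of the next two is half-filled. This property depends only on the fluxes.

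**Lemma 2.** *Let $L\ge L_0$ and let $e$ be hard. If $\theta_e$ is within $1/16$ of $\pi$ modulo $2\pi$, then, whatever the other phases,*
$$(w\cdot\nabla)^2\mathcal H\le-\kappa,\qquad \kappa=1/500.$$

*Proof.* Put $\Lambda=\sum_{e'\ne e}w_{e'}^2(1-\cos\theta_{e'})$. By Eq. (16) and the bounds on the couplings,
$$(w\cdot\nabla)^2\mathcal H=\sum_{e'}K_{e'}w_{e'}^2\cos\theta_{e'}\le1+\cos\theta_e-\Lambda+\frac1{2000}\le\frac1{512}+\frac1{2000}-\Lambda. \tag{17}$$

Suppose the oriented phase differences on a set $B$ of edges, not containing $e$, add up to $\alpha$. Then $|1-e^{i\alpha}|\le\sum_{e'\in B}|1-e^{i\theta_{e'}}|$, and the Cauchy–Schwarz inequality gives
$$\Lambda\ge(1-\cos\alpha)\Big/\sum_{e'\in B}w_{e'}^{-2}. \tag{18}$$

The entries of $P$ are Riemann sums in Fourier space, so $w$ converges on each fixed edge as $L\to\infty$. For $e$ running from $(0,0)$ to $(1,0)$, the limit is the gradient of $r(i,j)-r(i-1,j)$, where $r$ is the two-point resistance of the infinite unit-resistor lattice. The values needed are [20]
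$$r(1,0)=\tfrac12,\quad r(1,1)=\tfrac2\pi,\quad r(2,0)=2-\tfrac4\pi,\quad r(2,1)=\tfrac4\pi-\tfrac12.$$

On the three other edges of an adjacent plaquette, the limits of $|w|$ are $1-2/\pi$ (twice) and $4/\pi-1$. Their inverse squares sum to $28.5\ldots$. On the four edges of the next plaquette, the limits are $4/\pi-1$, $2-6/\pi$ (twice) and $16/\pi-5$. Their inverse squares sum to $375.2\ldots$. Choose $L_0$ so that these sums are below 30 and 380 for $L\ge L_0$.

The phase differences around a plaquette $p$ add up to $-\Phi_p$. If an adjacent plaquette is not half-filled, its three other edges therefore give an $\alpha$ at distance at least $\pi/4-1/16$ from $2\pi\mathbb Z$. Then $1-\cos\alpha>1/4$, and $\Lambda>1/120$. If one of the next plaquettes is half-filled, its four edges give $\Lambda\ge(1+\cos\frac\pi4)/380>0.00449$. In both cases the right side of Eq. (17) is below $-0.002$. ∎

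The instability limits the time that a hard junction can spend slipping, even out of equilibrium.

**Lemma 3.** *Let $d=1/20$ and $\Delta=\kappa d^2/2$. For $L\ge L_0$, every hard edge and every $J$,*
$$\rho(Z_e)^{1/2}\le2e^{-\Delta/2T}+\sqrt{\frac{4\pi}{\kappa T}}\;\sigma_e. \tag{19}$$

*Proof.* Let $\theta\in Z_e$ and $W(s)=\mathcal H_J(\theta+sw)-\mathcal H_J(\theta)$. The drive is linear in $s$, and $\delta+d=1/16$. Lemma 2 thus gives $W''\le-\kappa$ for $|s|\le d$. On at least one side of $s=0$, therefore, $W(s)\le-\kappa s^2/2$ up to $|s|=d$.

By Eq. (9),
$$\frac{\rm d}{{\rm d}s}\Big[\sqrt\rho\,(\theta+sw)\,e^{W(s)/2T}\Big]=-\frac{e^{W(s)/2T}}{2T}\,\big(\sqrt\rho\;w\cdot v\big)(\theta+sw).$$
Integrating on the downhill side, using Eq. (16), and then adding the nonnegative terms for the other side gives
$$\sqrt\rho(\theta)\le e^{-\Delta/2T}\sum_\pm\sqrt\rho(\theta\pm dw)+\frac1T\int_{-d}^{d}e^{-\kappa s^2/4T}\big(\sqrt\rho\,|v_e|\big)(\theta+sw)\,{\rm d}s.$$

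Now take the $L^2$ norm over $\theta\in Z_e$. Translations preserve Lebesgue measure on the torus. So each shifted $\sqrt\rho$ has norm at most 1, and each shifted $\sqrt\rho\,|v_e|$ has norm at most $\sigma_e$. Minkowski's inequality and the Gaussian integral give Eq. (19). ∎

*Proof of Theorem 2.* We need a test current $I=u+\partial h$ which is supported on hard edges and satisfies $|I_e|\le30$. In a uniform field either every plaquette is half-filled or none is. All edges are then hard, and $I=u$ will do.

In the gauge glass, any set of fewer than $N$ fluxes is independent and uniform modulo $2\pi$. Each plaquette is half-filled with probability $1/4$. There are at most $N3^L$ self-avoiding paths of $L$ plaquettes. By the exponential Markov inequality, the probability that some such path has fewer than $L/30$ plaquettes which are not half-filled is at most
$$N3^L\,90^{L/30}\Big(\frac14+\frac34\cdot\frac1{90}\Big)^L\le L^2(0.91)^L.$$
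We exclude this event.

Give a directed step between neighboring plaquettes the length
$$\ell=30\cdot\mathbf 1[\text{the edge crossed is hard}]-(\text{its }y\text{ displacement}).$$
No cycle has negative length. It suffices to check simple cycles of positive net displacement. Such a cycle winds around the torus, so it has $m\ge L$ steps. Averaging over its windows of $L$ consecutive plaquettes shows that at least $m/30$ of its plaquettes are not half-filled. Each of these is left through a hard edge, and the total displacement is at most $m$, so the total length is nonnegative.

The minimal length $h(p)$ of a walk from a fixed plaquette to $p$ is therefore finite, and $h(p')-h(p)\le\ell(p\to p')$. Applying this in both directions across $e$ gives
$$|(u+\partial h)_e|\le30\cdot\mathbf 1[e\text{ is hard}],$$
as required.

Insert this current and Eq. (19) into Eq. (11). By Eq. (10), $\sum_e\sigma_e\le N\sqrt{2JE}$. With $C_1=60\pi/\delta$, we find
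$$E\le2\sqrt2\,C_1e^{-\Delta/2T}\sqrt{JE}+C_1\sqrt{\frac{4\pi}{\kappa T}}\;JE. \tag{20}$$
Put $c=\sqrt{\kappa/4\pi}/(2C_1)$. For $J\le c\sqrt T$ the last term is at most $E/2$, and so
$$E\le32\,C_1^2\,J\,e^{-\Delta/T}.\qquad∎$$

## V. Conclusions

We have proved that the resistance of each model simulated in Ref. [3] vanishes at least as fast as the exponential of an inverse power of $T$, in arbitrarily large samples. In the scaling form of that work,
$$TR_{\rm lin}\sim\exp(-C/T^{p}),\qquad p=1+\psi\nu,$$
where $\psi$ is the barrier exponent and $\nu$ the correlation length exponent.

For junction dynamics our bound gives $p\ge1$, that is, $\psi\ge0$. The barriers to transport cannot shrink with length scale, although the static energies are believed to do so. The experimental value $p\simeq0.6$ therefore cannot be the asymptotic law of this classical model. The bound also persists up to currents of order $\sqrt T$, which at low temperature lies far above both the scale $T^3$ and the flux creep scale $T$. For the two vortex models we obtain $p\ge1/2$, which excludes every power law but falls short of the Arrhenius form seen numerically.

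The constants have not been optimized. The value $\Delta=2.5\times10^{-6}$ is far below the barriers found in simulations, so the theorems constrain the asymptotic form of the resistance rather than its size at simulated temperatures. A matching lower bound, which would establish $T_c=0$, remains open.
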